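\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{propo}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\E}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{A Carleman estimate across non-convex interfaces and a one-measurement inverse problem in the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a potential in a transmission wave equation from one boundary measurement. We prove Lipschitz stability under the hypotheses of Lions' observability theorem: the dimension is arbitrary, the faster inner domain is only star-shaped, and the observed boundary and the time are those of the multiplier method. This time cannot be lowered in general. The result extends to variable speeds, several interfaces and general convex multipliers. It rests on a Carleman estimate whose weight need not be constant on the interface.
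\end{abstract}

\section{Introduction and main results}

\subsection{Presentation of the problem}

A potential in a layered medium is to be found from the flux that a single wave produces at the outer boundary. Consider two layers, with coefficient $a_1$ inside and $a_2$ outside. Baudouin, Mercado and Osses \cite{BMO} obtained Lipschitz stability in the plane when $a_1>a_2$, the inner domain is strictly convex and of class $C^3$, and the whole boundary is observed for a long enough time.

The closest later result is that of Baudouin, Imba, Mercado and Osses \cite{BIMO}. It covers every dimension, partial observation and variable jumps in a restricted range. The interface is still strictly convex, and the minimal time is raised there as a question. Carleman weights for certain non-convex plane interfaces were built in \cite{BGM}, and nested plane interfaces are studied in \cite{JZ}.

Much less is needed for observability. Lions \cite[Chapter 6]{L} only asks that the inner domain be star-shaped and that $a_1\ge a_2$, and his time is explicit. Ervedoza, Imba, Mercado and Osses \cite{EIMO} recently extended this to rough coefficients, and they leave open whether Carleman estimates hold under their multiplier condition. Here we close the gap between observability and the inverse problem for $C^2$ interfaces with strict jumps.

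In \cite{BMO,BIMO} the interface is a level set of a convex weight, which forces it to be convex. We take instead the function that defines the multiplier and give it a small convex kink along the interface. The interface terms are then positive, except for one which matters only at tangential frequencies of the order of the Carleman parameter. We estimate that term by duality with a flat transmission problem.

Several ideas are borrowed. Weights with a kink, combined with a splitting of the tangential frequencies, come from the elliptic theory of Le Rousseau, Robbiano and Lerner \cite{LRR,LRL}. Filippas \cite{F} used them for waves, in an estimate of Tataru's type that concentrates on low time frequencies. We need all time frequencies, because the source in the inverse problem depends on time in a non-analytic way. The passage to the inverse problem follows Bukhgeim and Klibanov \cite{BK}, in the form given in \cite{IY}. To reach the multiplier time we use the layer stripping of Stefanov and Uhlmann \cite{SU} and the compactness-uniqueness argument of Puel and Yamamoto \cite{PY,Y}.

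\subsection{Inverse problem}

Let $\Om\subset\RR^n$, $n\ge2$, be a bounded domain with $C^2$ boundary $\Gm$ and outer normal $\nu$, and let $\Gm_0\subset\Gm$ be relatively open. The interface $\Gm_1\subset\Om$ is a compact $C^2$ hypersurface without boundary, possibly disconnected, with a continuous unit normal $\nu_1$ pointing from ``side 1'' to ``side 2''. Set $\Om_0=\Om\setminus\Gm_1$. A function $g$ is \emph{piecewise $C^k$} if it is $C^k$ up to the boundary in each component of $\Om_0$. Its traces on $\Gm_1$ are written $g_1,g_2$, and $[g]=g_2-g_1$. In the model case $\Gm_1$ bounds an inner domain $\Om_1$ and $\nu_1$ points outwards.

Let $a$ be piecewise $C^1$ with $\inf a>0$, and let $L=\partial_t^2-\dv(a\nabla\,\cdot)$. For $p\in L^\infty(\Om)$ we denote by $u(p)$ the solution of
\begin{equation}\label{wave}
Lu+pu=0\ \text{ in }\Om\times(0,T),\qquad u|_\Gm=u_\Gm,\qquad u(0)=u_0,\quad u_t(0)=u_1 .
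\end{equation}
The equation holds in distributions, so it contains the transmission conditions $[u]=[a\partial_{\nu_1}u]=0$. We assume throughout that
\begin{equation}\label{data}
u(p)\in C([0,T];H^1)\cap C^1([0,T];L^2)\cap H^1(0,T;L^\infty),\qquad |u_0|\ge r>0\ \text{ a.e. in }\Om .
\end{equation}
As in \cite{BIMO} we allow $u_\Gm\ne0$, since no function of $H_0^1(\Om)$ satisfies the last condition. Fix $m>\|p\|_{L^\infty}$ and let $\cU=\{q:\|q\|_{L^\infty}\le m\}$. Our goal is the inequality
\begin{equation}\label{S}
\|p-q\|_{L^2(\Om)}\le C\,\big\|\partial_\nu\big(u(q)-u(p)\big)\big\|_{H^1(0,T;L^2(\Gm_0))},
\end{equation}
where $u(q)$ has the same data as $u(p)$. For a piecewise $C^2$ function $\psi$ we set
\[
H_\psi(\xi)=2a\,D^2\psi(\xi,\xi)-(\nabla a\cdot\nabla\psi)|\xi|^2,\qquad \xi\in\RR^n .
\]

\begin{teo}\label{main}
Suppose that $\psi\in C^2(\overline\Om)$ and $\rho>0$ satisfy
\begin{itemize}
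\item[\rm(H1)] $H_\psi(\xi)\ge2\rho a|\xi|^2$ in $\Om_0$;
\item[\rm(H2)] $a_1>a_2$ and $\partial_{\nu_1}\psi\ge0$ on $\Gm_1$;
\item[\rm(H3)] $\{x\in\Gm:\partial_\nu\psi>0\}\subset\Gm_0$.
\end{itemize}
If
\[
T>T_0:=\frac1\rho\,\sup_{\Om_0}\frac{|\nabla\psi|}{\sqrt a},
\]
then there is $C$ such that \eqref{S} holds for all $q\in\cU$. Moreover, there is $T_1=T_1(\Om,\Gm_0,a,\psi)$ such that, for $T>T_1$, the constant depends on $p$ and on the data only through $m$, $r$ and $\|u(p)\|_{H^1(0,T;L^\infty)}$.
\end{teo}

The choice $\psi=|x-x_0|^2/2$ gives the following statement, which contains the stability theorem of \cite{BMO}.

\begin{coro}\label{star}
Let $a$ equal the constant $a_1$ in $\Om_1$ and the constant $a_2<a_1$ outside. Assume that $(x-x_0)\cdot\nu_1\ge0$ on $\Gm_1=\partial\Om_1$, and that $\Gm_0$ contains $\{x\in\Gm:(x-x_0)\cdot\nu>0\}$. Then \eqref{S} holds on $\cU$ whenever
\[
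T>\sup_{x\in\Om}|x-x_0|/\sqrt{a_2}.
\]
\end{coro}

For variable speeds and the same $\psi$, (H1) is the classical condition $(x-x_0)\cdot\nabla a\le2(1-\rho)a$. Other choices of $\psi$ reach domains that are not star-shaped. For instance, with constant speeds and coordinates $(x,y)$ in the plane, $\psi=x^2/2+y^2$ works for $\Om_1=\{x^2+K(y-x^2)^2<1\}$. For large $K$ this is a thin neighbourhood of an arc of parabola.

\begin{propo}\label{sharp}
Let the speeds be constant in each of two layers, and let $\Gm_0=\Gm$. In each of the following cases \eqref{S} fails on every $L^\infty$ ball centred at $p$.
\begin{itemize}
\item[\rm(a)] $\Om=B(x_0,R_0)$, $\Om_1$ is convex, $x_0\in\Gm_1$ and $T<R_0/\sqrt{a_2}$.
\item[\rm(b)] $\Om=B(0,R_0)$, $\Om_1=B(0,R_1)$, $a_1R_0^2<a_2R_1^2$ and $T$ is arbitrary.
\end{itemize}
\end{propo}

Thus the time in Corollary \ref{star} is the exact threshold in the geometry (a), for every pair $a_1>a_2$. By (b), the sign condition on the jump cannot be dropped.

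We next compare \eqref{S} with observability. For $g\in L^2(\Om)$, let $z$ solve $Lz=0$, $z|_\Gm=0$, $z(0)=0$, $z_t(0)=g$, and let $\cO g$ be the restriction of $\partial_\nu z$ to $\Gm_0\times(0,T)$. The inequality in question is
\begin{equation}\label{O}
\|g\|_{L^2(\Om)}\le C\|\cO g\|_{L^2(\Gm_0\times(0,T))}+C\|g\|_{H^{-1}(\Om)}\qquad\text{for all }g\in L^2(\Om).
\end{equation}
A \emph{path} is a piecewise $C^1$ curve that meets $\Gm_1$ finitely many times and lies in $\Om$, except possibly for its end point. Its \emph{travel time} is $\int a^{-1/2}|dx|$. We call a continuous, piecewise $C^2$ function $\zeta$ on $\overline\Om$ \emph{admissible} if
\begin{itemize}
\item[(W1)] $H_\zeta(\xi)\ge2\theta a|\xi|^2$ in $\Om_0$, for some $\theta>0$;
\item[(W2)] $0<\partial_{\nu_1}\zeta_1<\partial_{\nu_1}\zeta_2$ and $[a\partial_{\nu_1}\zeta]<0$ on $\Gm_1$;
\item[(W3)] $\{x\in\Gm:\partial_\nu\zeta\ge0\}\subset\Gm_0$.
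\end{itemize}
Note that (W2) implies $a_1>a_2$. We write $T(\zeta)$ for the supremum of the travel times of the ascending gradient lines of $\zeta$, followed until they reach $\Gm$. It is finite by Lemma \ref{weight}.

\begin{teo}\label{equiv}
\begin{itemize}
\item[\rm(i)] For any interface and any jump, if \eqref{S} holds on an $L^\infty$ ball centred at $p$, then \eqref{O} holds.
\item[\rm(ii)] If $\zeta$ is admissible and $T>T(\zeta)$, then the measurement determines $p$ among all bounded potentials, and \eqref{S} holds on $\cU$ if and only if \eqref{O} holds.
\item[\rm(iii)] For any interface and any jump, assume \eqref{O} and $u_0\ge r$. Assume also that each point of $\Om_0$ is joined to $\Gm_0$ by a path of travel time less than $T$. Then there is a solution $u^*$ of $Lu^*+pu^*=0$ with the following property. For all but finitely many $\tau\in[0,1]$, the data of $(1-\tau)u(p)+\tau u^*$ give \eqref{S} for all $q\in\cU$ close enough to $p$ in $L^2(\Om)$.
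\end{itemize}
\end{teo}

\begin{rem}
Let $\Om=B(0,R_0)$ and $\Gm_0=\Gm$. Let $a$ be radial, with $x\cdot\nabla a<2a$ up to the boundary of each layer, and with downward jumps across finitely many spheres. The function of Proposition \ref{kink} can then be taken radial, and $T(\zeta)=\int_0^{R_0}a^{-1/2}$. For smaller $T$, both \eqref{S} and \eqref{O} fail by finite speed of propagation. So in this case the two inequalities are equivalent for every $T\ne T(\zeta)$.
\end{rem}

\begin{rem}
We do not prove that \eqref{O} implies \eqref{S} for every interface and all data. Without an admissible function we obtain only (iii). The counterexample of Liao, L\"u and Zhang \cite{LLZ}, for the related problem of time-dependent potentials, suggests caution on this point. We also leave open the rough interfaces of \cite{EIMO}. For $T_0<T\le T_1$ the constant in Theorem \ref{main} comes from compactness and is not explicit.
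\end{rem}

\subsection{Carleman estimate}

Set $Q=\Om\times(-T,T)$, $Q_0=\Om_0\times(-T,T)$, $\Sg=\Gm\times(-T,T)$ and $\Sg_j=\Gm_j\times(-T,T)$ for $j=0,1$. Let $\mathcal X$ be the space of functions $v\in H^1_0(Q)$ that vanish near $t=\pm T$ and satisfy $Lv\in L^2(Q)$. Given an admissible $\zeta$, fix $\lambda>0$ with $4\theta\lambda a^2\ge|\nabla a|^2$, and put
\begin{equation}\label{phi}
\varphi=e^{\lambda\zeta},\qquad \phi(x,t)=\varphi(x)-\beta t^2 .
\end{equation}

\begin{teo}\label{carl}
Let $\zeta$ be admissible and let $\omega$ be a neighbourhood of its critical points. There are $\beta_0,s_0,C>0$, independent of $T$, such that for $0<\beta\le\beta_0/(1+T)$ and $s\ge s_0$,
\begin{equation}\label{C}
\iint_Qe^{2s\phi}\big(s|\nabla_{x,t}v|^2+s^3|v|^2\big)\le C\iint_Qe^{2s\phi}|Lv|^2+Cs\iint_{\Sg_0}e^{2s\phi}|\partial_\nu v|^2
\end{equation}
for all $v\in\mathcal X$ vanishing for $x\in\omega$. If $v$ is odd in $t$, the term $s^{1/2}\int_\Om e^{2s\phi(x,0)}|v_t(x,0)|^2dx$ can be added on the left.
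\end{teo}

\begin{coro}\label{global}
If an admissible function exists, there are two weights $\phi^\pm=\varphi^\pm-\beta t^2$ of the form \eqref{phi} such that the conclusions of Theorem \ref{carl} hold without any vanishing condition in $\omega$, with $e^{2s\phi}$ replaced by $e^{2s\phi^+}+e^{2s\phi^-}$.
\end{coro}

In both statements $L$ can be replaced by $L+q$ with $\|q\|_{L^\infty}\le m$, after increasing $s_0$. Section \ref{S2} proves these estimates, and Section \ref{S3} treats the inverse problem.

\section{Proof of the Carleman inequality}\label{S2}

\subsection{Weight function}

We write $\nabla'$ for the gradient along $\Gm_1$. We write $d$ for the signed distance to $\Gm_1$, positive on side 2; it is $C^2$ near $\Gm_1$.

\begin{lem}\label{weight}
Let $\zeta$ be admissible and let $Z$ be its critical set in $\overline\Om$.
\begin{itemize}
\item[\rm(a)] $Z$ is finite, does not meet $\Gm_1$, and consists of nondegenerate local minima.
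\item[\rm(b)] The ascending gradient line from any point of $\Om_0\setminus Z$ is a path ending on $\Gm_0$, and $T(\zeta)\le\theta^{-1}\sup|\nabla\zeta|/\sqrt a$.
\item[\rm(c)] The function $\varphi$ of \eqref{phi} is admissible, and $\nabla\varphi\cdot\nabla(a|\nabla\varphi|^2)\ge0$ in $\Om_0$.
\end{itemize}
\end{lem}

\begin{proof}
By (W2) there is no critical point on $\Gm_1$. At a critical point (W1) gives $D^2\zeta\ge\theta$. This proves (a).

By (W2), gradient lines cross $\Gm_1$ transversally from side 1 to side 2, and two crossings are separated by a fixed length. Along such a line, parametrized by arc length with unit tangent $e$, the quantity $J=|\nabla\zeta|/\sqrt a$ satisfies
\[
J'=\frac{H_\zeta(e)}{2a^{3/2}}\ge\frac\theta{\sqrt a}.
\]
At a crossing $J$ jumps upwards, because $\nabla'\zeta$ is continuous, $\partial_{\nu_1}\zeta$ increases and $a$ decreases. So the line reaches $\Gm$ within travel time $\theta^{-1}\sup J$. At its end point $\partial_\nu\zeta\ge0$, and (b) follows from (W3).

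For (c), conditions (W2) and (W3) pass to $\varphi$, and $H_\varphi(\xi)=\lambda\varphi\big(H_\zeta(\xi)+2a\lambda(\nabla\zeta\cdot\xi)^2\big)$. Hence (W1) holds, and
\[
\nabla\varphi\cdot\nabla(a|\nabla\varphi|^2)=H_\varphi(\nabla\varphi)+2|\nabla\varphi|^2\,\nabla a\cdot\nabla\varphi\ge2\lambda\varphi|\nabla\varphi|^2\big(\theta a+a\lambda|\nabla\zeta|^2-|\nabla a||\nabla\zeta|\big)\ge0 .\qedhere
\]
\end{proof}

\begin{propo}\label{kink}
Assume {\rm(H1)--(H3)} and $T>T_0$. Then there is an admissible $\zeta$ with $T(\zeta)<T$.
\end{propo}

\begin{proof}
Fix $1<\gamma<\min_{\Gm_1}a_1/a_2$. Let $\tilde d$ be continuous and piecewise $C^2$, equal to $\max(d,\gamma d)$ near $\Gm_1$ and to the distance to $\Gm$ near $\Gm$. Set $\zeta=\psi+\E\tilde d$ with $\E>0$ small. Then (W1) holds with $\theta=\rho-O(\E)$. On $\Gm_1$,
\[
\partial_{\nu_1}\zeta_1=\partial_{\nu_1}\psi+\E>0,\qquad \partial_{\nu_1}\zeta_2=\partial_{\nu_1}\psi+\gamma\E\le\gamma\,\partial_{\nu_1}\zeta_1,
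\]
which gives (W2). On $\Gm$ we have $\partial_\nu\zeta=\partial_\nu\psi-\E$, which gives (W3). Finally, $T(\zeta)\le T_0+O(\E)$ by Lemma \ref{weight}(b).
\end{proof}

\subsection{Listing the terms}

The computation below is also used in Section \ref{S33}. In it, $\varphi$ is any continuous piecewise $C^2$ function, and $b(x,t)$, $V(x,t)$, $h(x)$ are piecewise $C^1$. Let $w$ be real, piecewise $H^2$, with $[w]=0$ and $w|_\Gm=0$. Set
\[
X=\nabla\varphi\cdot\nabla+b\,\partial_t,\qquad Mw=2Xw+hw,\qquad \cL=a|\nabla w|^2-w_t^2+Vw^2 .
\]
Away from $\Gm_1$, the product rule gives
\begin{equation}\label{id}
(Lw+Vw)Mw=\partial_t(w_tMw+b\cL)+\dv(\cL\nabla\varphi-aMw\,\nabla w)+I,
\end{equation}
where
\begin{equation}\label{I}
I=H_\varphi(\nabla w)+(h-\Delta\varphi-b_t)\cL-(XV)w^2+2aw_t\nabla b\cdot\nabla w-2b_tw_t^2+aw\nabla h\cdot\nabla w .
\end{equation}
Put $\mu_j=\partial_{\nu_1}\varphi_j$ and $N_j=a_j\partial_{\nu_1}w_j$. The integral over $\Om_0$ of the divergence in \eqref{id} equals
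\begin{equation}\label{bd}
\int_{\Gm_1}B-\int_\Gm a\,\partial_\nu\varphi\,|\partial_\nu w|^2,
\end{equation}
with
\begin{equation}\label{B}
B=\Big[\frac\mu aN^2\Big]-[a\mu]\,|\nabla'w|^2+[\mu]\,w_t^2+2[N]\,\nabla'\varphi\cdot\nabla'w+2[bN]\,w_t+[hN]\,w-[\mu V]\,w^2 .
\end{equation}

\subsection{Proof of Theorem \ref{carl}}

We mollify $v$ in time with an even kernel. By elliptic regularity for the transmission problem, we may then assume that $v$ is piecewise $H^2$. All the terms in the theorem pass to the limit, since $v$ is a finite energy solution with source in $L^2$ and therefore has $\partial_\nu v\in L^2(\Sg)$.

Set $w=e^{s\phi}v$ and $F=e^{s\phi}Lv$, and choose
\[
b=2\beta t/a,\qquad V=s^2(4\beta^2t^2-a|\nabla\varphi|^2).
\]
Let $P_1w$ denote $Lw+Vw$ computed in $Q_0$. Then
\begin{equation}\label{conj}
F=P_1w+2saXw+s\big(\dv(a\nabla\varphi)+2\beta\big)w\qquad\text{in }Q_0 .
\end{equation}
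We always take $\beta_0\le1\le s$. The functions $\beta$, $\beta t$, $b$ and $\nabla_{x,t}b$ are $O(\beta_0)$, uniformly in $T$. With $\|\cdot\|$ the norm of $L^2(Q_0)$ and $\|\cdot\|_{\Sg_1}$ that of $L^2(\Sg_1)$, put
\[
\|w\|_s^2=\|\nabla_{x,t}w\|^2+s^2\|w\|^2,\qquad D'w=(\nabla'w,w_t),\qquad \cN=s\|w\|_s^2+s^2\|Xw\|^2+s\|D'w\|_{\Sg_1}^2 .
\]

\subsubsection{The interior}

Let $\theta$ now denote the constant in (W1) for $\varphi$. Choose $h$ within $\eta$ of $\Delta\varphi-\theta$ in the uniform norm. By \eqref{I} and Lemma \ref{weight}(c),
\[
I\ge\theta\big(a|\nabla w|^2+w_t^2+s^2a|\nabla\varphi|^2w^2\big)-\big(C\eta+C\beta_0+C_\eta s^{-1}\big)\big(|\nabla_{x,t}w|^2+s^2w^2\big).
\]
Outside $\omega$ the function $|\nabla\varphi|$ is bounded below. Fixing $\eta$ small, and taking $\beta_0$ small and $s$ large, we obtain $\iint I\ge c\|w\|_s^2$. On the other hand, \eqref{conj} and Young's inequality give
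\[
s\iint_{Q_0}P_1w\,Mw\le C\|F\|^2-cs^2\|Xw\|^2+Cs^2\|w\|^2 .
\]

\subsubsection{The interface}

The function $N_0=e^{s\phi}a\partial_{\nu_1}v$ has no jump, and $N_j=N_0+sa_j\mu_jw$. We insert this in \eqref{B}. The product $N_0\nabla'\varphi\cdot\nabla'w$ cancels between the two sides, and
\[
B=[\mu/a]N_0^2-[a\mu]|\nabla'w|^2+[\mu]w_t^2+O(\beta_0)|N_0||w_t|+O\Big(s|w|\big(|N_0|+|D'w|+s|w|\big)\Big).
\]
By (W2) the coefficients $[\mu/a]$, $-[a\mu]$ and $[\mu]$ are positive. So for small $\beta_0$,
\[
B\ge c|D'w|^2-Cs^2w^2 .
\]
We now integrate \eqref{id} over $Q_0$, multiply by $s$, and use (W3) in \eqref{bd}. For all small $\beta_0$ and large $s$ we get
\begin{equation}\label{A}
\cN\le C_1\Big(\|F\|^2+s\iint_{\Sg_0}e^{2s\phi}|\partial_\nu v|^2+s^3\|w\|_{\Sg_1}^2\Big),
\end{equation}
with $C_1$ independent of $\beta_0$. It remains to remove the last term.

\subsubsection{A flat transmission problem}

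Consider the bilinear form of the conjugated operator,
\[
\cB(W,\Psi)=\iint a(\nabla W-sW\nabla\phi)\cdot(\nabla\Psi+s\Psi\nabla\phi)-(W_t-s\phi_tW)(\Psi_t+s\phi_t\Psi).
\]
It satisfies $\cB(w,\Psi)=\iint F\Psi$ for all $\Psi\in H^1$ with compact support in $\Om\times\RR$.

Let $\cB^0$ be the same form for the following model in the variables $(y',y_n,t)\in\RR^{n+1}$. Side 1 is $y_n<0$ and side 2 is $y_n>0$. On side $j$ the coefficient is a constant $a_j$ and the weight is $\phi^0=\sigma t+\ell\cdot y'+\mu_jy_n$. The parameters $(a_1,a_2,\mu_1,\mu_2,\ell)$ range over a fixed compact set on which $a_1>a_2>0$ and $0<\mu_1<\mu_2$.

\begin{lem}\label{flat}
For each $K\ge1$ there are $\sigma_0,c,C>0$ with the following property. Let $|\sigma|\le\sigma_0$, and let $g(y',t)$ have $L^2$ norm one and Fourier transform supported in the ball of radius $Ks$. Then there is $\Psi\in H^1(\RR^{n+1})$ such that
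\[
\cB^0(W,\Psi)=\int_{y_n=0}Wg\,dy'dt
\]
for all compactly supported $W\in H^1$, and
\begin{equation}\label{psi}
s\|\Psi(\cdot,y_n,\cdot)\|_{L^2}+\|\nabla_{y,t}\Psi(\cdot,y_n,\cdot)\|_{L^2}\le Ce^{-cs|y_n|}.
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $s=1$. We must solve $L(e^{\phi^0}\Psi)=e^{\phi^0}g\,\delta_{y_n=0}$. Take the Fourier transform in $(y',t)$, with dual variables $(\xi,\tau)$, and look for $\hat\Psi=\hat g\,e^{-\mu_jy_n}\Phi(y_n)$ on side $j$. The conditions on $\Phi$ are
\[
\Phi''=\kappa_j^2\Phi\ \text{ on side }j,\qquad[\Phi]=0,\qquad[a\Phi']=-1,
\]
where
\[
\kappa_j^2=(\xi-i\ell)\cdot(\xi-i\ell)-(\tau-i\sigma)^2/a_j,\qquad \re\kappa_j\ge0 .
\]
If $\sigma=0$, then $\kappa_1^2-\kappa_2^2=\tau^2(1/a_2-1/a_1)$ is real and nonnegative. Since $2(\re\kappa)^2=|\kappa^2|+\re\kappa^2$, it follows that $\re\kappa_1\ge\re\kappa_2$. Let $3\eta$ be the minimum of $\mu_2-\mu_1$. By uniform continuity, $\re\kappa_1\ge\re\kappa_2-\eta$ for $|(\xi,\tau)|\le K$ and $|\sigma|\le\sigma_0$, if $\sigma_0$ is small. There are two cases.

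If $\re\kappa_2\le\mu_2-\eta$, we take
\[
\Phi=0\ \text{ for }y_n<0,\qquad \Phi=-\frac{\sinh(\kappa_2y_n)}{a_2\kappa_2}\ \text{ for }y_n>0,
\]
read as $-y_n/a_2$ when $\kappa_2=0$.

Otherwise $\re\kappa_1\ge\mu_1+\eta$, and we take
\[
\Phi=\frac{e^{-\kappa_j|y_n|}}{a_1\kappa_1+a_2\kappa_2}\ \text{ on side }j .
\]
The denominator has real part at least $a_1\mu_1$.

In both cases $e^{-\mu_jy_n}(|\Phi|+|\Phi'|)\le Ce^{-c|y_n|}$ on both sides, uniformly in the parameters. Plancherel's theorem gives \eqref{psi}.
\end{proof}

\subsubsection{The trace on the interface}

\begin{propo}\label{trace}
There is $C_2$ such that, for every $K\ge1$, if $\beta_0$ is small and $s$ is large in terms of $K$,
\begin{equation}\label{T}
s^3\|w\|_{\Sg_1}^2\le C_2K^{-2}\cN+C_K\|F\|^2+C_Ks^{-1/2}\big(\cN+s^3\|w\|_{\Sg_1}^2\big).
\end{equation}
\end{propo}

\begin{proof}
Extend $w$ by zero for $|t|>T$ and put $\delta=s^{-3/4}$, so that $\delta^{-1}\le s$. Take a partition $\sum_\alpha\chi_\alpha^2=1$ of $\RR^{n+1}$, with supports of diameter at most $\delta$, bounded overlap and $|\partial^k\chi_\alpha|\le C\delta^{-k}$ for $k\le2$.

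\emph{Freezing the coefficients.} Fix $\chi=\chi_\alpha$ whose support meets $\Sg_1$ at a point $(x_\alpha,t_\alpha)$. Let $B_\alpha$ be the ball of radius $2\delta$ about that point. These balls have bounded overlap, and an index $\alpha$ on a norm means restriction to $B_\alpha$. After a rigid motion, $x_\alpha=0$, $\nu_1(0)=e_n$, and $\Gm_1$ is locally a graph $x_n=G(x')$ with $\nabla G(0)=0$. We use the coordinates $y=(x',x_n-G(x'))$. On $B_\alpha$ the Jacobian matrix is $\mathrm{Id}+O(\delta)$, and $|y_n|\ge|d|$.

Consider the model with $a_j=a_j(x_\alpha)$, $\mu_j=\mu_j(x_\alpha)$, $\ell=\nabla'\varphi(x_\alpha)$ and $\sigma=-2\beta t_\alpha$. We require $2\beta_0\le\sigma_0$. Let $g$ and $\Psi$ be as in Lemma \ref{flat}. On each side, $a$ and $\nabla_{x,t}\phi$ differ from their frozen values by $O(\delta)$ in $B_\alpha$. Hence
\[
|\cB^0(\chi w,\Psi)-\cB(\chi w,\Psi)|\le C\delta\|w\|_{s,\alpha}\|\Psi\|_{s,\alpha}\le C_K\,\delta s^{-1/2}\|w\|_{s,\alpha}.
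\]

\emph{Moving the cut-off.} Each term of $\cB(\chi w,\Psi)-\cB(w,\chi\Psi)$ contains one derivative of $\chi$. The only ones that contain a derivative of $w$ are $-a\Psi\nabla\chi\cdot\nabla w$ and $\Psi\chi_tw_t$, and we integrate these by parts on each side. This gives
\begin{align*}
|\cB(\chi w,\Psi)-\cB(w,\chi\Psi)|&\le\frac C\delta\iint_{B_\alpha}|w|\big(|\nabla_{x,t}\Psi|+s|\Psi|\big)+\frac C\delta\iint_{\Sg_1\cap B_\alpha}|w||\Psi|\\
&\le C_K\delta^{-1}\Big(s^{-1/2}\|e^{-cs|d|/2}w\|_\alpha+s^{-1}\|w\|_{\Sg_1,\alpha}\Big),
\end{align*}
by \eqref{psi}. Finally, $|\cB(w,\chi\Psi)|=|\iint F\chi\Psi|\le C_Ks^{-3/2}\|F\|_\alpha$.

\emph{Low and high frequencies.} Let $\Pi$ be the projection of $L^2(dy'dt)$ on the frequencies of modulus at most $Ks$. We add the three bounds above, take the supremum over $g$, and use $\delta^2=s^{-3/2}$. The trace of $\chi w$ then satisfies
\[
s^3\|\Pi(\chi w)\|_{L^2}^2\le C_K\|F\|_\alpha^2+C_Ks^{-1/2}\Big(s\|w\|_{s,\alpha}^2+s^4\|e^{-cs|d|/2}w\|_\alpha^2+s^3\|w\|^2_{\Sg_1,\alpha}\Big).
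\]
For the remaining frequencies, Plancherel's theorem gives
\[
s^3\|(1-\Pi)(\chi w)\|_{L^2}^2\le CK^{-2}s\|D'w\|_{\Sg_1,\alpha}^2+Cs^{5/2}\|w\|_{\Sg_1,\alpha}^2,
\]
with $C$ independent of $K$.

\emph{The boundary layer.} By (W2), $Xd=\nabla\varphi\cdot\nabla d\ge c_0>0$ in a fixed neighbourhood of $\Gm_1$. Let $\tilde\chi(x)\in[0,1]$ be a cut-off supported there and equal to $1$ near $\Gm_1$. Put $k=\tilde\chi e^{-cs|d|}$. Integrating the space-time divergence of $\operatorname{sgn}(d)\,kw^2X$ on each side, we find
\[
cc_0s\iint kw^2\le C\|w\|_{\Sg_1}^2+2\iint k|w||Xw|+C\|w\|^2 .
\]
Therefore $s^4\iint kw^2\le C_K(s^3\|w\|_{\Sg_1}^2+\cN)$. For large $s$ all the balls $B_\alpha$ lie in $\{\tilde\chi=1\}$, and summing over $\alpha$ gives \eqref{T}.
\end{proof}

\subsubsection{End of the proof}

Fix $K$ with $C_1C_2K^{-2}\le1/4$, then $\beta_0$ small, then $s_0$ large. Inequalities \eqref{A} and \eqref{T} give
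\[
\cN\le C\|F\|^2+Cs\iint_{\Sg_0}e^{2s\phi}|\partial_\nu v|^2,
\]
which implies \eqref{C}.

Suppose now that $v$ is odd, so that $w(0)=0$. Multiply $P_1w$ by $2w_t$ and integrate over $\Om_0\times(0,T)$. The interface term is $2[N]w_t=s[a\mu]\,\partial_t(w^2)$, whose integral vanishes. Hence
\[
\|w_t(0)\|_{L^2(\Om)}^2\le2\|P_1w\|\,\|w_t\|+Cs^2\|w\|^2 .
\]
By \eqref{conj}, $\|P_1w\|^2\le C(\|F\|^2+\cN)$. So $s^{1/2}\|w_t(0)\|_{L^2(\Om)}^2\le C(\|F\|^2+\cN)$, and Theorem \ref{carl} is proved.\qed

\subsubsection{Removing the critical points}

We prove Corollary \ref{global} by the device of two weights, taken from \cite{BMO}. Fix a unit vector $e$. Let $l$ be a smooth function that vanishes near $\Gm_1$ and equals $e\cdot(x-x_*)$ near each $x_*\in Z$. For small $\E$ the functions $\zeta^\pm=\zeta\pm\E l$ are admissible, and their critical points are close to $Z$. At a critical point $x$ of $\zeta^\pm$ near $x_*$, Lemma \ref{weight}(a) gives
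\[
0<\nabla\zeta(x)\cdot(x-x_*)=\mp\E\, l(x).
\]
Thus $\zeta^\mp>\zeta^\pm$ at $x$.

Choose cut-offs $\chi^\pm(x)$ vanishing near the critical points of $\zeta^\pm$, with $\supp(1-\chi^\pm)\subset\{\zeta^\mp>\zeta^\pm\}$. They equal $1$ near $\Gm_1$. Apply Theorem \ref{carl} to $\chi^\pm v$, with common values of $\lambda$ and $\beta$, and add the two estimates. Near $\supp(1-\chi^\pm)$ we have $\chi^\mp=1$ and $\phi^\pm\le\phi^\mp$. So each left-hand side controls the terms missing from the other, and for large $s$ it absorbs the other's commutator $[L,\chi^\pm]v$.\qed

\section{Proof of the stability of the inverse problem}\label{S3}

The difference $y=u(q)-u(p)$ has zero initial and boundary data and solves $Ly+qy=fR$, with $f=p-q$ and $R=u(p)$. Hence $z=y_t$ solves
\begin{equation}\label{lin}
Lz+qz=fR_t,\qquad z|_\Gm=0,\qquad z(0)=0,\qquad z_t(0)=fR(0).
\end{equation}
We study \eqref{lin} for arbitrary $f\in L^2(\Om)$, $q\in L^\infty(\Om)$ and $R\in H^1(0,T;L^\infty)$ with $|R(0)|\ge r$. Let $\Lambda_qf$ be the restriction of $\partial_\nu z$ to $\Gm_0\times(0,T)$. Since $y(0)=0$, the norm on the right of \eqref{S} is equivalent to $\|\Lambda_q(p-q)\|_{L^2}$.

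We use the usual energy and trace bounds \cite{L}. If $LY=F$, $Y|_\Gm=0$, $Y(0)=0$ and $\mathcal E=\sup_t\|\nabla_{x,t}Y(t)\|_{L^2}$, then
\begin{equation}\label{hid}
\mathcal E\le C\big(\|Y_t(0)\|_{L^2}+\|F\|_{L^1L^2}\big),\qquad\|\partial_\nu Y\|_{L^2(\Gm\times(0,T))}^2\le C\mathcal E\big(\mathcal E+\|F\|_{L^1L^2}\big).
\end{equation}
The second bound comes from a multiplier that equals $\nu$ on $\Gm$ and vanishes near $\Gm_1$.

\subsection{Uniqueness}

\begin{teo}\label{uniq}
If $\zeta$ is admissible and $T>T(\zeta)$, then $\Lambda_q$ is injective for every $q\in L^\infty(\Om)$.
\end{teo}

We rely on Tataru's unique continuation theorem across non-characteristic surfaces \cite{T}, in its double cone form. Let $B$ be a ball centred at $x$, let $\tilde a\in C^1(B)$ with $\tilde a\ge\alpha>0$, and let $q\in L^\infty(B)$. Suppose that an $H^1$ solution of $z_{tt}-\dv(\tilde a\nabla z)+qz=0$ in $B\times(-\tau,\tau)$ vanishes near $\{x\}\times(-\tau,\tau)$. Then it vanishes on
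\[
\{(x',t):x'\in B,\ |t|+\alpha^{-1/2}|x'-x|<\tau\}.
\]
The following consequence is standard; compare \cite{SU2,F}.

\begin{lem}\label{uc}
Let $U\subset\overline\Om$ be relatively open. Let $z$ be a finite energy solution of $Lz+qz=F\in L^2(Q)$, with $F=0$ for $x\in U$, $z=0$ on $\Sg$ and $\partial_\nu z=0$ on $\Sg_0$. If $x\in\Om_0$ is joined to $\Gm_0$ by a path in $U$ of travel time $T'<T$, then $z$ vanishes near $\{x\}\times(-T+T',T-T')$.
\end{lem}

\begin{proof}
Let $\cT(x)$ be the supremum of the $\tau\in[0,T]$ such that $z$ vanishes near $\{x\}\times(-\tau,\tau)$. By Tataru's theorem, $\cT$ is locally Lipschitz in $U\cap\Om_0$. Along any arc in this set, it varies by at most the travel time.

In particular $\cT$ has one-sided limits at each point of $U\cap\Gm_1$. Suppose that one of them exceeds $\tau$. Then $z$ vanishes on that side in $B\times(-\tau,\tau)$, for a small ball $B$ around the point. By the weak formulation, $z$ solves in $B\times(-\tau,\tau)$ the equation whose coefficient is a $C^1$ extension of $a$ from the other side. So the other limit is at least $\tau$, and the two limits agree.

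In the same way, near a point of $U\cap\Gm_0$ the extension of $z$ by zero solves an equation with $C^1$ coefficient, and so $\cT$ tends to $T$ there. Following the path backwards, we get $\cT(x)\ge T-T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Suppose that $\Lambda_qf=0$ and $f\ne0$. Extend $z$ and $R_t$ as odd functions of $t$, so that \eqref{lin} holds in $Q$. With $\varphi$ as in \eqref{phi}, let $c_*$ be the maximum of $\varphi$ on the essential support of $f$. Set $U=\{\varphi>c_*\}$ and $\delta=T-T(\zeta)$. The ascending gradient lines that start in $U$ stay in $U$. By Lemmas \ref{weight}(b) and \ref{uc},
\begin{equation}\label{van}
z=0\quad\text{in }U\times(-\delta,\delta).
\end{equation}

Let $\chi(x)$ be a cut-off that vanishes near $Z$ and equals $1$ outside small balls centred at the points $x_*\in Z$. By Lemma \ref{weight}(a), we can choose these balls away from $\Gm_1$, and $\eta>0$, so that:
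\begin{itemize}
\item if $\varphi(x_*)\ge c_*$, then $\varphi>c_*$ on the ball except possibly at its centre;
\item if $\varphi(x_*)<c_*$, then $\varphi\le c_*-\eta$ on the ball.
\end{itemize}
Fix $\beta$ as in Theorem \ref{carl}, and decrease $\eta$ so that $\eta\le\beta\delta^2/4$. Let $\chi_0\in C_c^\infty(-\delta,\delta)$ be even and equal to $1$ on $[-\delta/2,\delta/2]$.

The function $v=\chi\chi_0z$ is odd and belongs to $\mathcal X$. It satisfies $\partial_\nu v=0$ on $\Sg_0$, and
\[
Lv+qv=\chi\chi_0fR_t+G,\qquad G=[L,\chi\chi_0]z\in L^2(Q).
\]
By \eqref{van} and the choice of the cut-offs, $G$ vanishes where $\phi>c_*-\eta$. Since $\phi\le\varphi$, Theorem \ref{carl} gives
\[
s^{1/2}r^2\int_\Om e^{2s\varphi}|\chi f|^2\le C\|R_t\|_{L^2L^\infty}^2\int_\Om e^{2s\varphi}|\chi f|^2+Ce^{2s(c_*-\eta)}\|G\|^2 .
\]
We absorb the first term on the right and let $s\to\infty$. This shows that $\chi f=0$ a.e. in $\{\varphi>c_*-\eta\}$. By the choice of the balls, $(1-\chi)f$ also vanishes a.e. there. This contradicts the definition of $c_*$.
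\end{proof}

\subsection{Stability and observability}

\begin{lem}\label{comp}
Let $q_k\to q$ weakly-$*$ in $L^\infty$ and $f_k\rightharpoonup f$ in $L^2$. Then $\Lambda_{q_k}f_k\rightharpoonup\Lambda_qf$. If $f=0$, then $\Lambda_{q_k}f_k-\cO(R(0)f_k)\to0$ strongly in $L^2$.
\end{lem}

\begin{proof}
The solutions $z_k$ have bounded energy. Along a subsequence they converge in $C([0,T];L^2)$ to some $z$, and then $f_kR_t-q_kz_k\rightharpoonup fR_t-qz$ in $L^2$. By \eqref{hid} and linearity, $z$ solves \eqref{lin} and $\partial_\nu z_k\rightharpoonup\partial_\nu z$. The limit is unique, so the whole sequence converges.

If $f=0$, then $q_kz_k\to0$ strongly. It remains to show that $\partial_\nu Y_k\to0$, where $LY_k=f_kR_t$ with zero data. By \eqref{hid} and density in $L^1(0,T;L^\infty)$, we may replace $R_t$ by a product $\alpha(t)e(x)$ with $\alpha\in C_c^1(0,T)$ and $e\in L^\infty$. Let $A$ be the Dirichlet realization of $-\dv(a\nabla\,\cdot)$. Then
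\[
Y_k(t)=\int_0^t\alpha(t')A^{-1/2}\sin\big((t-t')A^{1/2}\big)(ef_k)\,dt'.
\]
An integration by parts in $t'$ gives $\mathcal E(Y_k)\le C\|A^{-1/2}(ef_k)\|_{L^2}$, which tends to zero because $A^{-1/2}$ is compact. The second bound in \eqref{hid} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(i) If \eqref{O} fails, there are $g_k\rightharpoonup0$ with $\|g_k\|_{L^2}=1$ and $\cO g_k\to0$. By density we may take $g_k\in L^\infty$. Set $f_k=g_k/u_0$ and $q_k=p-\E_kf_k$, where $\E_k>0$ and $\E_k\|f_k\|_{L^\infty}\to0$. Lemma \ref{comp} gives $\Lambda_{q_k}f_k\to0$, while $\|f_k\|_{L^2}\ge1/\|u_0\|_{L^\infty}$. So \eqref{S} fails along $q_k$.

(ii) Uniqueness is Theorem \ref{uniq}, and one implication is (i). Assume that \eqref{O} holds and that \eqref{S} fails on $\cU$. Then there are $q_k\in\cU$ such that $f_k=(p-q_k)/\|p-q_k\|_{L^2}$ satisfies $\Lambda_{q_k}f_k\to0$. Along a subsequence, $q_k\to q$ weakly-$*$ and $f_k\rightharpoonup f$. By Lemma \ref{comp}, $\Lambda_qf=0$, so $f=0$. The same lemma then gives $\cO(u_0f_k)\to0$. Since $u_0f_k\to0$ in $H^{-1}$ and $\|u_0f_k\|_{L^2}\ge r$, this contradicts \eqref{O}.

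(iii) If $q_k\to p$ in $L^2$, the argument just given uses only the injectivity of $\Lambda_p$. So it is enough to prove this injectivity.

Take $\kappa^2>\|p\|_{L^\infty}$, and let $e$ solve $-\dv(a\nabla e)+(p+\kappa^2)e=0$ with $e=1$ on $\Gm$. It is continuous and positive on $\overline\Om$, by the maximum principle and Harnack's inequality. Set $u^*=\cosh(\kappa t)e$. Let $\Lambda^\tau$ be the operator $\Lambda_p$ for $R=(1-\tau)u(p)+\tau u^*$.

For $\tau=1$ we have $y(t)=\int_0^t\cosh(\kappa(t-t'))Y(t')\,dt'$, where $LY+pY=0$ with initial data $(0,ef)$. If $\Lambda^1f=0$, this Volterra equation gives $\partial_\nu Y=0$ on $\Gm_0\times(0,T)$. Lemma \ref{uc}, applied to the odd extension of $Y$, then gives $ef=0$. So $\Lambda^1$ is injective.

By \eqref{O} and Lemma \ref{comp}, each $\Lambda^\tau$ with $\tau\in[0,1]$ has closed range and finite-dimensional kernel. Hence $(\Lambda^\tau)^*\Lambda^\tau$ is a polynomial in $\tau$ whose values are Fredholm on a connected complex neighbourhood of $[0,1]$. It is invertible at $\tau=1$. By the analytic Fredholm theorem it is invertible for all but finitely many $\tau\in[0,1]$.
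\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S33}

By Proposition \ref{kink} and Theorem \ref{equiv}(ii), the first assertion follows once \eqref{O} is known for $T>T_0$. This is the multiplier argument of \cite{L}, which we recall.

By density let $g\in H^1_0(\Om)$, so that the solution $z$ defining $\cO g$ is piecewise $H^2$. Apply \eqref{id} to $z$ on $(0,T)$, with $\varphi=\psi$, $b=V=0$, and $h\in C^1(\overline\Om)$ within $\eta$ of $\Delta\psi-\rho$. Now $\mu$, $N$ and $h$ have no jump, so (H2) and (H1) give
\[
B=\mu\big([1/a]N^2-[a]|\nabla'z|^2\big)\ge0,\qquad I\ge(\rho-\eta)(a|\nabla z|^2+z_t^2)-C_\eta|z||\nabla z| .
\]
At all times $\int_\Om(a|\nabla z|^2+z_t^2)=\|g\|_{L^2}^2$ and $\|z(t)\|_{L^2}\le C\|g\|_{H^{-1}}$. The term $z_tMz$ vanishes at $t=0$, and at $t=T$ we have $|\int_\Om2z_t\nabla\psi\cdot\nabla z|\le\rho T_0\|g\|_{L^2}^2$. Using (H3) in \eqref{bd}, we obtain
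\[
\big((\rho-\eta)T-\rho T_0\big)\|g\|_{L^2}^2\le C\|\cO g\|_{L^2}^2+C_\eta\|g\|_{L^2}\|g\|_{H^{-1}} .
\]
For small $\eta$ this yields \eqref{O}.

For the second assertion we use Corollary \ref{global} with $\beta=\beta_0/(1+T)$. Choose $T_1$ such that $\beta T^2/4\ge\max\varphi^\pm-\min\varphi^\pm$ for $T>T_1$. Let $\chi_0\in C_c^\infty(-T,T)$ be even and equal to $1$ on $[-T/2,T/2]$, and let $v=\chi_0z$, where $z$ is the odd extension of the solution of \eqref{lin}.

On the support of $\chi_0'$ we have $\phi^\pm\le\min\varphi^\pm$, and the energy estimate gives $\|[L,\chi_0]z\|\le C\|f\|_{L^2}$. With $W=e^{2s\varphi^+}+e^{2s\varphi^-}$, the corollary therefore gives
\[
s^{1/2}r^2\int_\Om W|f|^2\le C\int_\Om W|f|^2+Ce^{Cs}\|\Lambda_qf\|_{L^2}^2 .
\]
Here $C$ depends on $q$ and $R$ only through $m$ and $\|R\|_{H^1(0,T;L^\infty)}$. Fixing $s$ large proves \eqref{S} with the stated dependence.\qed

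\subsection{Proof of Proposition \ref{sharp}}

By Theorem \ref{equiv}(i), it suffices to find $g_k\rightharpoonup0$ with $\|g_k\|_{L^2}$ bounded below and $\cO g_k\to0$.

(a) Let $c=\sqrt{a_2}$, let $e$ be a unit tangent to $\Gm_1$ at $x_0$, and let $x_1=x_0+\eta\nu_1(x_0)$. For small $\eta>0$ the segment $\{x_1+cte:|t|\le T\}$ lies in $\Om\setminus\overline\Om_1$, by convexity. Take a smooth $\chi\ne0$ supported very close to $x_1$, and set
\[
g_k=\cos(ke\cdot x)\chi(x),\qquad\tilde z_k=\frac1{2kc}\sum_\pm\pm\sin\big(k(e\cdot x\pm ct)\big)\chi(x\pm cte).
\]
For $0\le t\le T$ the function $\tilde z_k$ vanishes near $\Gm$ and near $\overline\Om_1$. Moreover $\tilde z_k(0)=0$, $\partial_t\tilde z_k(0)=g_k+O(1/k)$ and $L\tilde z_k=O(1/k)$. By \eqref{hid}, $\cO g_k=O(1/k)$.

(b) This is the familiar whispering gallery effect; see \cite{PV} for strictly convex interfaces. Let $Y_k$ be a normalized spherical harmonic of degree $k$. Let $g_k=|x|^{-(n-1)/2}G_k(|x|)Y_k$ be the first normalized eigenfunction of $A$ with this angular part, and let $\lambda_k^2$ be its eigenvalue. Test functions supported just inside $\Gm_1$ show that $\lambda_k^2\le(a_1/R_1^2+o(1))k^2$.

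On $(R_1,R_0)$ we therefore have $G_k''=V_kG_k$, where for some $c>0$ and all large $k$
\[
V_k\ge\Big(\frac1{R_0^2}-\frac{a_1}{a_2R_1^2}-o(1)\Big)k^2\ge c^2k^2 .
\]
Since $G_k(R_0)=0$, comparison gives $|G_k(R_0-\varrho)|\ge|G_k'(R_0)|\sinh(ck\varrho)/(ck)$ for $0<\varrho<R_0-R_1$. The normalization then forces $G_k'(R_0)\to0$. The $g_k$ are orthonormal, and $\cO g_k=\lambda_k^{-1}\sin(\lambda_kt)\,\partial_\nu g_k\to0$.\qed

\end{document}
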